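\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{\bf Antishadow scattering at asymptotic energies -- does microcausality allow it?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Unitarity allows the elastic amplitude to exceed the black disc limit. We show that microcausality and particle production forbid this at asymptotic energies, provided the Glauber composition rule holds for widely separated targets. For a neutral spinless particle with $2\to3$ production we obtain $\sigma_{el}/\sigma_{tot}\le1/2$ and half the usual constant in the Froissart--Martin bound. The reflective limit that the $U$-matrix model predicts for both $NN$ and $\pi N$ scattering is excluded without the composition rule.\\
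PACS numbers: 11.10.Cd; 11.55.-m; 13.85.Dz; 13.85.Lg
\end{abstract}

\section*{Introduction}

Central $pp$ collisions at the LHC are almost completely absorptive. What happens at higher energies is an old open problem: the amplitude may stay at the black disc value, or it may rise to the unitarity limit, which is twice as large.

Troshin and Tyurin \cite{tt} argued for the second possibility, the antishadow (reflective) mode. They proposed $\sigma_{el}/\sigma_{tot}>1/2$ as its signature and predicted $\sigma_{tot}\simeq230$ mb and a ratio of $0.67$ at 14 TeV. The values measured at 13 TeV are $110.6\pm3.4$ mb and about $0.28$ \cite{totem}. This rules out the parameters of the model. It does not rule out its main conclusion, an asymptotic antishadow disc with $\sigma_{el}/\sigma_{tot}\to1$, which is still maintained \cite{tt26}.

Here we replace the choice of a unitarization scheme by local quantum field theory and determine which discs are possible. The main result, Theorem 1, is the black disc limit for a neutral particle with $2\to3$ production. It uses one assumption beyond the usual axioms: the composition rule for widely separated targets, stated in Section 2. Theorem 2 treats nucleons, and its part (b) does not use this rule. As in \cite{tt}, spin is neglected.

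\section{What can select the scattering mode?}

In terms of $S(s,b)=1+2if(s,b)$ the inelastic overlap function is $(1-|S|^2)/4$, so it does not determine the sign of $S$. The shadow mode has $S>0$, the black disc has $S=0$, and the antishadow mode has $S<0$. In \cite{tt}
\begin{equation}\label{um}
S=\frac{1+iU}{1-iU},\qquad U=ig\left[1+\alpha\sqrt s/m_Q\right]^Ne^{-Mb/\xi},
\end{equation}
where $N$ counts the valence quarks. Thus $S\to-1$ in a disc of radius proportional to $\ln s$, for $\pi N$ as well as for $NN$ scattering.

The data do not settle the matter. One analysis gives ${\rm Im}f(s,0)\simeq0.512$ at 13 TeV \cite{alkin}, but an excess of this size depends on the normalization and on the unmeasured phase \cite{phase}.

The known general bounds do not settle it either. The constant in the bound $\sigma_{tot}\le(4\pi/t_0)\ln^2s$ \cite{lm}, where $t_0$ is the nearest $t$-channel singularity of the absorptive part, corresponds exactly to $S=-1$. The numerical bootstrap of the $2\to2$ amplitude also finds a reflecting region \cite{cgg}. Martin \cite{martin} proved a bound four times smaller for $\sigma_{inel}$. He conjectured that the constant for $\sigma_{tot}$ can be halved and named the antishadow scenario as the obstacle.

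The arguments closest to ours concern multiparticle states. Khoze, Martin and Ryskin \cite{kmr} argued that only a black disc cures the Finkelstein--Kajantie growth of central production \cite{fk}. They use an eikonal gap survival factor, and the proponents of antishadowing reject the conclusion for that reason \cite{tt26}. Kancheli \cite{kan} argued in the parton model that a grey disc is not frame independent.

We keep the physical idea of these works, that an elastic collision must leave the central rapidity region undisturbed, and test this region with local operators. The result is an equation of the Yang--Baxter type. The link between the ordering of wedge-localized operators and in- and out-states is known from \cite{bbs,ss}. The Yang--Baxter equation has been derived from modular theory in a different setting, that of twisted Fock spaces, in \cite{cl}.

\section{Diffraction at infinite energy}

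We consider a local Poincar\'e covariant theory of Bose fields on a separable Hilbert space $\cH$. It has a unique vacuum $\Omega$, a mass gap and finitely many species $a$ of stable spinless particles, and its Haag--Ruelle scattering states are complete. From now on $U$ denotes the Poincar\'e representation, and local operators are bounded.

Let $\cR$ and $\cL$ be the algebras of operators localized in compact subsets of the wedges $z>|t|$ and $z<-|t|$. They commute, and $\cR\Omega$ and $\cL\Omega$ are dense. We use the Bisognano--Wichmann property, which is a theorem for Wightman fields \cite{bw}:
\begin{equation}\label{bw}
A^*\Omega=J\Delta^{1/2}A\Omega\quad(A\in\cR),\qquad
A'^*\Omega=J\Delta^{-1/2}A'\Omega\quad(A'\in\cL).
\end{equation}
Here $\Delta^{iu}$ are the boosts along $z$, and the antiunitary TCP operator $J$ reflects $t$ and $z$.

We need Haag--Ruelle theory \cite{hr} in the following form. Take smooth wave packets $\psi_j$ with small disjoint momentum supports. Their in-state is $C_{1\tau}\cdots C_{n\tau}\Omega+O(\tau^{-\infty})$, where $C_{j\tau}\Omega=\psi_j+O(\tau^{-\infty})$ and $\|C_{j\tau}\|$ grows at most polynomially. The operator $C_{j\tau}$ is localized in $\tau K_j$, where the $K_j$ are mutually spacelike compact sets placed on the backward rays of the packets. Out-states use the forward rays.

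The $K_j$ need not lie at equal times. One factor at a time can be commuted to the vacuum and moved along its ray. Any two spacelike arrangements are connected by such moves, because the spacelike condition is convex in the logarithms of the proper times.

\subsection*{The limiting operator}

Let $g=(y,\mathbf b)$ be a boost of rapidity $y$ along $z$ combined with a transverse shift $\mathbf b$, and put $A_g=U(g)AU(g)^{-1}$. Because of the mass gap,
\begin{equation}\label{mix}
U(g)^{\pm1}\to|\Omega\ra\la\Omega|\quad\mbox{weakly as }y\to\infty,\mbox{ uniformly in }\mathbf b .
\end{equation}
Choose windows $|y-y_n|\le r_n$, $|\mathbf b-\mathbf b_n|\le r_n$, with $r_n\to\infty$, $y_n-r_n\to\infty$ and $\mathbf b_n$ along the $x$ axis. Let $\Lim$ denote the limit of the mean values over these windows. For vectors of bounded energy define
\begin{equation}\label{def}
\la\eta\ot\phi',\cS\,\xi\ot\phi\ra=\Lim\,\la\eta\times^{out}U(g)\phi',\ \xi\times^{in}U(g)\phi\ra ,
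\end{equation}
where $\times^{in}$ and $\times^{out}$ are the products in the asymptotic Fock spaces. These products are isometric for large $y$. After passing to a subsequence, $\cS$ therefore exists as a contraction on $\cH\ot\cH$.

The first factor describes a slow cluster and the second a fast one, so $\cS$ contains elastic scattering and dissociation into finite masses. In a state of two one-particle packets one has $\ln s=y+O(1)$ and $l/k=|\mathbf b|+O(1)$, where $l$ is the angular momentum and $k$ the c.m.\ momentum. The corresponding diagonal element of $\cS$ is thus the limit $S_\infty$ of the averaged $S(s,b)$.

We first express $\cS$ through local operators. If $A$ is local and lies in the half-space $t<z$, then, uniformly in $\mathbf b$,
\begin{equation}\label{asym}
\limsup_{y\to\infty}\|AU(g)\phi-\xi\times^{in}U(g)\phi\|\le\|A\Omega-\xi\|\,\|\phi\| .
\end{equation}
In the half-space $t>z$ the same holds with $\times^{out}$.

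By density it is enough to prove this for $\xi=C_\tau\Omega+O(\tau^{-\infty})$ and $\phi=B_\tau\Omega+O(\tau^{-\infty})$, where $C_\tau$ and $B_\tau$ are sums of Haag--Ruelle products. Both are localized in a region $-c_2\tau\le t\pm z\le-c_1\tau$. The boost multiplies $t\pm z$ by $e^{\pm y}$. For $e^y>2c_2/c_1$ and any $\mathbf b$, the operator $(B_{\tau'})_g$ therefore commutes with $C_\tau$ whenever $1/2\le\tau'/\tau\le2$. Doubling $\tau$ repeatedly, in one factor at a time, gives
\[
\xi\times^{in}U(g)\phi=(B_\tau)_gC_\tau\Omega+O(\tau^{-\infty})
\]
uniformly in these $g$. At fixed $\tau$ and large $y$, $(B_\tau)_g$ is also spacelike to $A$. With $D=A-C_\tau$, Eq.~(\ref{mix}) gives
\[
\|D(B_\tau)_g\Omega\|^2=\la D^*D\Omega,U(g)B_\tau^*B_\tau\Omega\ra\to\|D\Omega\|^2\|B_\tau\Omega\|^2 .
\]
Letting $\tau\to\infty$ proves Eq.~(\ref{asym}). The proof for out-states uses the forward cone.

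For $A\in\cR$ and $A'\in\cL$, Eq.~(\ref{asym}) and its image under a rotation reversing $z$ give
\begin{align}
\Lim\la U(g)\phi',A'^*A\,U(g)\phi\ra&=\la A'\Omega\ot\phi',\cS\,A\Omega\ot\phi\ra,\label{fast}\\
\Lim\la\phi',(A'^*A)_g\,\phi\ra&=\la\phi'\ot A'\Omega,\cS^*\phi\ot A\Omega\ra.\label{slow}
\end{align}
Eq.~(\ref{fast}) holds more generally for local $A$ in $t<z$ and $A'$ in $t>z$.

The operator $\cS$ has three symmetry properties.

(i) It commutes with the boosts and transverse shifts of either factor, since $\Lim$ is invariant. With $n_\pm=(1,0,0,\pm1)$, it also commutes with $U(\tau n_+)\ot1$ and $1\ot U(\tau n_-)$. Indeed, such a shift of one cluster in Eq.~(\ref{def}) is equivalent to a shift of the other by $O(e^{-y})$ in its own frame.

(ii) It is invariant under the exchange of the factors combined with the rotation by $\pi$ about the transverse axis perpendicular to $\mathbf b_n$.

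(iii) Define the partial matrix elements $T_{\phi'\phi}$ by $\la\eta,T_{\phi'\phi}\xi\ra=\la\eta\ot\phi',\cS\,\xi\ot\phi\ra$. Then
\begin{equation}\label{tcp}
\cS^*=(J\ot J)\cS(J\ot J),\qquad T_{\phi'\phi}^*=T_{J\phi',J\phi}.
\end{equation}
The first identity follows by applying $J$ to Eq.~(\ref{fast}), since $J$ commutes with $U(g)$ and exchanges $\cR$ and $\cL$. The complex conjugate of Eq.~(\ref{fast}) reads $\la T_{\phi'\phi}A\Omega,A'\Omega\ra=\la A'^*\Omega,T_{\phi\phi'}A^*\Omega\ra$. By Eq.~(\ref{bw}) and boost invariance this means $T_{\phi'\phi}=JT_{\phi\phi'}J$. Combined with the first identity, it gives the second.

\subsection*{The composition rule}

Our additional assumption is that a projectile scatters successively on parts of a target that are infinitely far apart \cite{glauber}. We need it for two kinds of target.

The first consists of two clusters at a transverse distance $d$. For local $A,B$ put $I_d(A\Omega\ot B\Omega)=AB(d)\Omega$, where $B(d)$ is the shifted operator. By the cluster property of the vacuum, $I_d$ preserves scalar products as $|d|\to\infty$. For a general vector $\Theta$ we write $\Psi_d\simeq I_d\Theta$ if $\limsup\|\Psi_d-I_d\Theta_0\|\le\|\Theta-\Theta_0\|$ for all $\Theta_0$ in the domain of $I_d$. The rule is
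\begin{equation}\label{c1}
\cS\,(AB(d)\Omega\ot\phi)\simeq(I_d\ot1)\,\cS_{13}\cS_{23}\,(A\Omega\ot B\Omega\ot\phi).
\end{equation}

The second target consists of free particles long before or long after their own collision. Let $P^{in,out}_{\mathbf n}$ project on the asymptotic states with $n_a$ particles of species $a$. The rule is that, for some operators $L_a$,
\begin{equation}\label{c2}
(e^{-iH\tau}\ot1)\,\cS\,(e^{iH\tau}\ot1)\to\sum_{\mathbf n}P_{\mathbf n}^{in,out}\ot\prod_aL_a^{n_a}
\quad\mbox{weakly as }\tau\to\pm\infty .
\end{equation}
By (ii) both rules hold with the factors exchanged. By (iii), Eq.~(\ref{c1}) also holds for $\cS^*$.

The rule says nothing about the amplitude on a single particle, and in particular it does not give it an eikonal form. For example, $\lambda^{\hat N\ot\hat N}$, with $\hat N$ the number operator of a free field, satisfies Eqs.~(\ref{c1}) and (\ref{c2}) for every $\lambda\in[-1,1]$. What the rule does assume is that clustering survives the high-energy limit and that only finite masses of the projectile contribute between the two collisions.

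Shifting Eq.~(\ref{c1}) by $-d$ exchanges the two clusters, so $\cS_{13}\cS_{23}=\cS_{23}\cS_{13}$. Likewise $\cS_{12}\cS_{13}=\cS_{13}\cS_{12}$. The partial matrix elements acting on either factor therefore commute. By Eq.~(\ref{tcp}) they generate abelian von Neumann algebras. Diagonalizing these two algebras turns $\cS$ into multiplication by a function $\omega(\alpha,\beta)$ with $|\omega|\le1$. The variables $\alpha$ and $\beta$ label the Good--Walker eigenstates \cite{gw} of the slow and the fast cluster.

A slow eigenstate acts on a faster target as the normal operator $T_\alpha=\omega(\alpha,\cdot)$. A fast eigenstate acts on a slower target as $T'_\beta=\omega(\cdot,\beta)$. Let $P_a$ project on one particle of species $a$. By (i), the block of $\cS$ with this particle as the slow cluster commutes with $p^0-p^3$ and $\mathbf p_\perp$. It therefore commutes with the energy, and by Eq.~(\ref{c2}) it equals $P_a\ot L_a$. Hence
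\begin{equation}\label{block}
P_aT_\alpha P_a=\lambda_a(\alpha)P_a,\qquad P_aT'_\beta P_a=\lambda'_a(\beta)P_a ,
\end{equation}
where $\lambda'_a(\beta)$ are the eigenvalues of $L_a$ and $\lambda_a(\alpha)$ their counterparts under (ii). The limit in Eq.~(\ref{c2}) replaces $T'_\beta$ by $\Gamma^{in,out}(\lambda'(\beta))$, where
\[
\Gamma^{in,out}(\lambda)=\sum_{\mathbf n}P^{in,out}_{\mathbf n}\prod_a\lambda_a^{n_a}.
\]

\section{The constraint from microcausality}

Consider a slow cluster 1, a fast cluster 3 and a test system 2 at a central rapidity. We show that microcausality and Eq.~(\ref{c1}) imply
\begin{equation}\label{yb}
\cS_{13}\,\cS_{23}\,\cS_{12}^*=\cS_{12}^*\,\cS_{23}\,\cS_{13}.
\end{equation}
The method is to construct an observable whose fluctuations vanish in both the initial and the final eigenstates of clusters 1 and 3. A transition is then possible only if its two values agree.

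Let $\cK$ be the Hilbert space spanned by the functions $h\mapsto B'BU(h)\phi$, with $B\in\cR$, $B'\in\cL$ and the scalar product $\Lim_h\la\cdot,\cdot\ra$. This limit is given by Eq.~(\ref{fast}). The algebras $\cR$ and $\cL$ act on $\cK$ by left multiplication. The maps
\[
V_{in}(B\Omega\ot\phi)=BU(h)\phi,\qquad V_{out}(B'\Omega\ot\phi)=B'U(h)\phi
\]
extend to isometries from $\cH\ot\cH$ to $\cK$, and $V_{out}^*V_{in}=\cS$.

Take $X=A'^*A$ with $A\in\cR$ and $A'\in\cL$, and put $\xi=A\Omega$, $\eta=A'\Omega$. For $ex=in,out$ define the weak limit $E_{ex}(X)=\Lim V_{ex}^*X_gV_{ex}$. We claim that
\begin{equation}\label{e}
E_{in}(X)=\la\eta|\cS_{23}\cS_{12}^*|\xi\ra_2,\qquad E_{out}(X)=\la\eta|\cS_{12}^*\cS_{23}|\xi\ra_2 ,
\end{equation}
where the matrix element is taken in the second factor.

By Eq.~(\ref{fast}) and (i), the element of $V_{in}^*X_gV_{in}$ between $\tilde B\Omega\ot\tilde\phi$ and $B\Omega\ot\phi$ equals $\la\eta\ot\tilde\phi,\cS\,\chi_g\ot\phi\ra$, where $\chi_g=U(g)^{-1}\tilde B^*A_gB\Omega$. These vectors are bounded. For $C'\in\cL$, microcausality and Eq.~(\ref{slow}) give
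\[
\Lim\la C'\Omega,\chi_g\ra=\Lim\la\tilde B\Omega,(C'^*A)_gB\Omega\ra=\la\tilde B\Omega\ot C'\Omega,\cS^*B\Omega\ot\xi\ra .
\]
Since $\cL\Omega$ is dense, this proves the first formula. Similarly, the element of $V_{out}^*X_gV_{out}$ between $\tilde B'\Omega\ot\tilde\phi$ and $B'\Omega\ot\phi$ equals $\la\chi'_g\ot\tilde\phi,\cS\,\xi\ot\phi\ra$, where $\chi'_g=U(g)^{-1}B'^*A'_g\tilde B'\Omega$. For $C\in\cR$,
\[
\Lim\la\chi'_g,C\Omega\ra=\Lim\la\tilde B'\Omega,(A'^*C)_gB'\Omega\ra=\la\tilde B'\Omega\ot\eta,\cS^*B'\Omega\ot C\Omega\ra ,
\]
which proves the second.

The maps $E_{ex}$ are linear, respect adjoints and are unchanged by a transverse shift of $X$. For large $|d|$ we have $X^*X(d)=(A'^*A'(d))^*A^*A(d)$. Eq.~(\ref{e}) then applies to this product, with the vectors $I_d(A^*\Omega\ot\xi)$ and $I_d(A'^*\Omega\ot\eta)$. Let one factor in Eq.~(\ref{e}) act to the right and the other to the left, and apply Eq.~(\ref{c1}) to each. If $2$ and $2'$ denote the two test clusters, the limit for $E_{in}$ is a matrix element of
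\[
\cS_{2'3}\cS_{23}\,\cS_{12}^*\cS_{12'}^*=(\cS_{23}\cS_{12}^*)(\cS_{2'3}\cS_{12'}^*).
\]
For $E_{out}$ it is a matrix element of $(\cS_{12}^*\cS_{23})(\cS_{12'}^*\cS_{2'3})$. In both cases
\begin{equation}\label{clus}
E_{ex}(X^*X(d))\to E_{ex}(X)^*E_{ex}(X)\quad\mbox{weakly as }|d|\to\infty .
\end{equation}

Now put $\bar X=n^{-1}\sum_{j=1}^nX(jd)$. For a unit vector $\Phi\in\cH\ot\cH$,
\[
\Lim\|\bar X_gV_{in}\Phi-V_{in}E_{in}(X)\Phi\|^2
=\la\Phi,[E_{in}(\bar X^*\bar X)-E_{in}(X)^*E_{in}(X)]\Phi\ra .
\]
By Eq.~(\ref{clus}) only the $n$ diagonal terms survive as $|d|\to\infty$, so the limit is at most $\|X\|^2/n$. The same estimate holds for $\bar X_g^*V_{out}\Phi'-V_{out}E_{out}(X)^*\Phi'$ with a unit vector $\Phi'$. Evaluating $\la V_{out}\Phi',\bar X_gV_{in}\Phi\ra$ in these two ways gives
\[
|\la\Phi',[\cS E_{in}(X)-E_{out}(X)\cS]\Phi\ra|\le2\|X\|/\sqrt n .
\]
Since $n$ is arbitrary and $\xi,\eta$ range over dense sets, Eq.~(\ref{yb}) follows.

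Next translate the test system in Eq.~(\ref{yb}). By (i), a shift along $n_+$ changes only $\cS_{12}$, and a shift along $n_-$ changes only $\cS_{23}$. On the operator that it changes, each shift acts as a time translation. We can therefore take the limits (\ref{c2}) in either operator, or in both successively. Diagonalizing factors 1 and 3 then gives the constraint we need:
\begin{quote}
(M) \emph{For almost every $(\alpha,\beta)$ with $\omega(\alpha,\beta)\ne0$, each of $T_\alpha$, $\Gamma^{in}(\lambda(\alpha))$, $\Gamma^{out}(\lambda(\alpha))$ commutes with each of $T'_\beta$, $\Gamma^{in}(\lambda'(\beta))$, $\Gamma^{out}(\lambda'(\beta))$.}
\end{quote}
The adjoints have been removed by Fuglede's theorem, since all these operators are normal. Statement (M) ties the amplitude at infinite energy to particle production at finite energy.

\section{Bounds for the asymptotic amplitude}

\subsection*{One neutral particle}

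Let the only stable particle be neutral, of mass $m$. Fix a rotation invariant unit one-particle vector $\psi$, and let $\mu$ and $\mu'$ be the distributions of $\alpha$ and $\beta$ in this state. Then
\[
\lambda(\alpha)=\int\omega\,d\mu'(\beta),\qquad\lambda'(\beta)=\int\omega\,d\mu(\alpha),\qquad S_\infty=\int\lambda\,d\mu .
\]
By (ii), $\lambda$ and $\lambda'$ have the same distribution. They are real by Eqs.~(\ref{tcp}) and (\ref{block}), because $J\psi$ is again a one-particle state. Let $w$ be the probability that $|\lambda|=1$. It is the weight of the eigenstates that never absorb or excite the target.

\begin{theorem}
Assume the composition rule (\ref{c1}), (\ref{c2}). Suppose that some partial wave has $0<|S_l(s)|<1$ on a set of energies of positive measure. Then there is a sign $\epsilon$ such that, with probability one, $\lambda\in\{0,\epsilon w,\epsilon\}$, and
\begin{equation}\label{main}
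w\le\epsilon S_\infty\le2w-w^2 .
\end{equation}
If such a set exists within $3m<\sqrt s<4m$, one can take $\epsilon=+1$. The limiting amplitude then obeys
\begin{equation}\label{bdl}
{\rm Re}f=0,\qquad0\le{\rm Im}f\le1/2 .
\end{equation}
\end{theorem}

\noindent\emph{Proof.} All statements hold up to sets of $\mu\times\mu'$ measure zero. The operator $P_2^{in}P_2^{out}P_2^{in}$ multiplies each partial wave by $|S_l(s)|^2$. It is not a projector, so $P_2^{in}$ and $P_2^{out}$ do not commute. For $0<|\lambda|<1$ the eigenvalues $\lambda^n$ of $\Gamma^{ex}(\lambda)$ are distinct, so every $P_n^{ex}$ is one of its spectral projectors. By (M),
\begin{equation}\label{grey}
\omega(\alpha,\beta)=0\quad\mbox{if }0<|\lambda(\alpha)|<1\mbox{ and }0<|\lambda'(\beta)|<1 .
\end{equation}

Since $|\omega|\le1$, the equality $|\lambda(\alpha)|=1$ forces $\omega(\alpha,\cdot)=\lambda(\alpha)$, and similarly for $\lambda'$. Two such eigenstates $\alpha$ and $\beta$ must therefore have the same sign. Call it $\epsilon$, and take $\epsilon=1$ if $w=0$.

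Let $D$ be the set of $\alpha$ with $T_\alpha\psi=\lambda(\alpha)\psi$. By Fubini's theorem, $\omega(\alpha,\beta)=\lambda(\alpha)$ for almost all pairs with $\alpha\in D$. Consider a pair with $0<|\lambda'(\beta)|<1$ and $\omega(\alpha,\beta)\ne0$. By (M), $T_\alpha$ commutes with the one-particle projector, so $\alpha\in D$ by Eq.~(\ref{block}). Hence $\lambda(\alpha)=\omega(\alpha,\beta)\ne0$, and Eq.~(\ref{grey}) gives $\lambda(\alpha)=\epsilon$.

For such $\beta$ the function $\omega(\cdot,\beta)$ is thus $\epsilon$ on the set $\{\lambda=\epsilon\}$ and zero elsewhere, so $\lambda'(\beta)=\epsilon w$. The value $\epsilon$ has probability $w$, and the remaining weight $1-w$ is carried by $0$ and $\epsilon w$. This proves Eq.~(\ref{main}).

Finally, suppose $\epsilon=-1$ and $w>0$. Then $\omega=-1$ on a set of pairs of measure $w^2$ with $\lambda=\lambda'=-1$. By (M), $\Gamma^{in}(-1)$ and $\Gamma^{out}(-1)$ commute. On the states of total mass between $3m$ and $4m$ they equal $2P_2^{in}-1$ and $2P_2^{out}-1$. This contradicts $0<|S_l|<1$ in that interval. $\square$

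\medskip
In particular, $w=0$ gives an exactly black disc. When $2\to3$ production occurs, a grey disc requires a component of the particle that does not interact with the target at all. The eigenvalues then lie in $[0,1]$, which is the assumption behind the Pumplin bound \cite{pumplin}. Indeed $\int(1-\lambda)^2d\mu\le1-S_\infty$. Thus elastic scattering and finite-mass dissociation of one given particle together make up at most half of $d\sigma_{tot}/d^2b$.

To pass to cross-sections, suppose that the disc has a limiting shape. By this we mean that $S(s,x\ln s)\to S_*(x)$, locally uniformly outside finitely many values of $x$, as happens in Eq.~(\ref{um}) and in eikonal models. Windows with $|\mathbf b_n|/y_n\to x$ and $r_n=o(y_n)$ give $S_\infty=S_*(x)$. If the composition rule holds for these limits and the production condition holds in $3m<\sqrt s<4m$, Theorem 1 gives $0\le S_*(x)\le1$.

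We also use the standard input of the Froissart--Martin bound \cite{lm,martin},
\[
\sum_l(2l+1)\,{\rm Im}f_l\,P_l(1+t/2k^2)=O(s^2),\qquad0<t<t_0 .
\]
For $l>kx\ln s$ the Legendre polynomial exceeds ${\rm const}\cdot s^{x\sqrt{t'}}$ for any $0<t'<t$. These waves contribute nothing asymptotically when $x>x_0=t_0^{-1/2}$. Hence
\[
\frac{\sigma_{tot}}{\ln^2s}\to4\pi\int_0^{x_0}(1-S_*)\,x\,dx,\qquad
\frac{\sigma_{el}}{\ln^2s}\to2\pi\int_0^{x_0}(1-S_*)^2x\,dx ,
\]
and therefore
\begin{equation}\label{half}
\lim\frac{\sigma_{tot}}{\ln^2s}\le\frac{2\pi}{t_0},\qquad\lim\frac{\sigma_{el}}{\sigma_{tot}}\le\frac12 .
\end{equation}
The second inequality applies whenever the first limit is non-zero. For $t_0=4m^2$ the first is the bound $(\pi/2m^2)\ln^2s$ conjectured in \cite{martin}.

\subsection*{Nucleons and pions}

Now allow any finite spectrum containing a nucleon $N$ and a neutral pion $\pi$. The production condition becomes:
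\begin{quote}
(P) In some sector fixed by conserved charges and an interval of total mass, the only channels are $NN$ and $NN\pi$, and some $NN$ wave has $0<|S_l(s)|<1$ on a set of positive measure.
\end{quote}
For real protons such an interval lies between the $pp\pi^0$ threshold at $2011.5$ MeV and the $d\pi^+$ threshold at $2015.2$ MeV. As before, (P) implies that $P_{NN}^{in}$ and $P_{NN}^{out}$ do not commute in this sector. Let $S_{NN}$ and $S_{\pi N}$ be the elastic elements of the same limit $\cS$.

\begin{theorem}
Assume (P).

(a) Under the composition rule, $|S_{NN}|\le w_\pi+1/4$, where $w_\pi$ is the weight of the nucleon eigenstates that are completely transparent to pions, $\lambda_\pi=1$. If the nucleon does not dissociate in the limit, on nucleons or on pions, then $S_{NN}=0$ or $S_{\pi N}=1$.

(b) Without the composition rule, it is impossible that $S_{NN}=S_{\pi N}=-1$ for all wave packets.
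\end{theorem}

\noindent\emph{Proof of (a).} In the sector of (P),
\[
\Gamma^{ex}(\lambda)=\lambda_N^2\lambda_\pi+\lambda_N^2(1-\lambda_\pi)P^{ex}_{NN}.
\]
Let $G$ be the set of eigenstates with $\lambda_N\neq0$ and $\lambda_\pi\ne1$, and let $p$ be its weight in the nucleon. By (M), $\omega=0$ when both eigenstates lie in $G$. The contribution of $G$ to $S_{NN}=\int\lambda_N\,d\mu$ is therefore at most $p(1-p)\le1/4$ in modulus. The other eigenstates contribute at most $w_\pi$.

Without dissociation, $\lambda_N=S_{NN}$ and $\lambda_\pi=S_{\pi N}$ with probability one. If $S_{NN}\ne0$ and $S_{\pi N}\ne1$, then $p=1$ and $w_\pi=0$. This forces $S_{NN}=0$, a contradiction. $\square$

\medskip\noindent\emph{Proof of (b).} Suppose both elements equal $-1$, and let $\phi$ be a unit nucleon state. Since $\cS$ is a contraction, $\cS\,\psi\ot\phi=-\psi\ot\phi$ for every nucleon or pion state $\psi$.

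We first derive the part of Eq.~(\ref{c2}) that is needed. For an in-state $\Psi$ of $n$ nucleons and pions,
\begin{equation}\label{par}
\|(\cS-(-1)^n)\,e^{iH\tau}\Psi\ot\phi\|\to0\quad\mbox{as }\tau\to+\infty ,
\end{equation}
and the same holds for out-states as $\tau\to-\infty$. It suffices to take narrow packets $\psi_j$ with different values of $\mathbf p_\perp/(p^0-p^3)$. Their rays cross the plane $t=z$ at different transverse positions, hence at mutually spacelike points. Choose Haag--Ruelle operators $A_j$ shortly before the $j$-th crossing and $A'_j$ shortly after it, so that operators with different $j$ commute. Both create $e^{iH\tau}\psi_j$ up to $O(\tau^{-\infty})$, and Eq.~(\ref{fast}) gives
\[
\Lim\|(A_j+A_j')U(g)\phi\|^2=O(\tau^{-\infty}).
\]
In $A_1\cdots A_nU(g)\phi$ we can therefore replace each $A_j$ in turn by $-A'_j$. Eq.~(\ref{fast}), applied to the two products, shows that the expectation value of $\cS$ in the normalized state $e^{iH\tau}\Psi\ot\phi$ tends to $(-1)^n$. This proves Eq.~(\ref{par}).

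Next put $T=T_{\phi\phi}$. Let $\xi,\eta$ be unit vectors such that $\cS\,\phi\ot\xi\approx\phi\ot\xi$ and $\cS\,\phi\ot\eta\approx-\phi\ot\eta$, within $\delta$. We show that $\la\eta,T\xi\ra\approx0$, where $\approx$ now allows any error that vanishes uniformly with $\delta$.

Choose $A,B\in\cR$ and $A',B'\in\cL$ with $A\Omega\approx\xi$, $A'\Omega\approx\eta$ and $B\Omega\approx B'\Omega\approx\phi$. Let $\zeta\in\cK$ be the function $U(h)\phi$. Then $B\zeta\approx-B'\zeta$, because $S_{NN}=-1$. By Eq.~(\ref{mix}) and locality, a boosted element of $\cR$ or $\cL$ tends weakly to its vacuum expectation value on $\cH$, and by Eq.~(\ref{fast}) also on $\cK$. The relation $B\zeta\approx-B'\zeta$ is therefore preserved under multiplication by $A_g$ or $A'_g$ as $y\to\infty$.

We also have $\|C\zeta\|=\|C\Omega\|$ for $C$ in either algebra. By Eq.~(\ref{asym}), $BA_g\Omega$ and $A_gB\Omega$ approximate the in- and out-products of $\phi$ and $U(g)\xi$. The primed operators do the same for $\eta$, with in and out exchanged. In the mean square over $g$, this gives
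\[
A_gB\zeta\approx BA_g\zeta,\qquad A'_gB'\zeta\approx-B'A'_g\zeta .
\]
The quantity $W=\Lim\la A'_gB'\zeta,A_gB\zeta\ra$, taken along a further subsequence if necessary, can now be evaluated in two ways:
\begin{align*}
W&\approx-\Lim\la BA'_g\zeta,BA_g\zeta\ra=-\|B\Omega\|^2\la A'\Omega,TA\Omega\ra,\\
W&\approx+\Lim\la B'A'_g\zeta,B'A_g\zeta\ra=+\|B'\Omega\|^2\la A'\Omega,TA\Omega\ra .
\end{align*}
Hence $\la\eta,T\xi\ra\approx0$.

Finally, take in-states $\Psi$ of $NN$ and $\Psi'$ of $NN\pi$ in the sector of (P). Put $\xi=U(x)\Psi$ and $\eta=U(x)\Psi'$ with $x=\tau n_+-\tau'n_-$. By Eq.~(\ref{par}), (i) and (ii), $\delta\to0$ as $\tau\to\infty$. By (i), $\la\eta,T\xi\ra$ does not depend on $\tau$, so it vanishes for every $\tau'$. As $\tau'\to\infty$ it tends, by Eq.~(\ref{par}), to $\la\Psi',(2P^{out}_{NN}-1)\Psi\ra$. Thus $P_{NN}^{out}$ commutes with $P_{NN}^{in}$ in this sector, contrary to (P). $\square$

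\section{Discussions and conclusion}

Unitarity alone treats the shadow and antishadow modes equally, but microcausality distinguishes them. By (M), two diffractive eigenstates can scatter elastically only if their actions on the central region commute. A partly absorbing or reflecting disc weights a state according to its number of particles, and this number changes in collisions. The constraint comes from a production process at finite energy, and its strength does not depend on the size of that cross-section.

For a neutral particle with $2\to3$ production, the result is the black disc limit (\ref{bdl}) and the bounds (\ref{half}). If number parity is conserved, Theorem 1 leaves the sign open. Even then, antishadowing requires eigenstates that reflect without any absorption.

For hadrons, the model (\ref{um}) gives $S_{NN}=S_{\pi N}=-1$, which Theorem 2(b) excludes for any values of the parameters with a growing $U$. Under the composition rule, Theorem 2(a) also excludes every grey, complex or partly reflecting nucleon disc that has no dissociation in its interior and is not transparent to pions. With dissociation our nucleon bound is weaker than the black disc limit: for $w_\pi=0$ it reads ${\rm Im}f\le5/8$.

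We have not derived the composition rule from the axioms, and doing so would remove the main assumption of Theorem 1. Our statements also concern the averaged limit $s\to\infty$ and give no rate of approach. They do not exclude a temporary excess over the black disc limit at the LHC, but such an excess would not by itself establish an antishadow asymptotics.

\end{document}
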